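\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Non-fixation for Activated Random Walk on the Line via a Supermartingale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Basu, Ganguly and Hoffman proved that Activated Random Walk on $\Z$ with any particle density $\mu>0$ stays active if the sleep rate $\lambda$ is small enough. We give a short new proof. If one always topples the leftmost active particle, then an explicit weighted sum over the sites to its left, corrected for the particles that exit, is a supermartingale. Checking this takes three cases, one for each kind of instruction, and it replaces the union bounds over odometers or final configurations used in earlier proofs. The argument applies to all $\lambda<\mu^2/(2e)$, which is the correct order in $\mu$.
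\end{abstract}

\section{The model description and main result}\label{s:intro}

Sandpile models were introduced by Bak, Tang and Wiesenfeld \cite{BTW87} to explain how a system can arrive at a critical state without being tuned. Among those with random dynamics, \textbf{Activated Random Walk} (ARW) has received the most mathematical attention. Its particles are either active or asleep. An active particle on $\Z$ jumps at rate $1$ to a uniformly chosen neighbour, and falls asleep at rate $\lambda>0$ while it is alone at its site. A sleeping particle stays where it is until another particle arrives and wakes it. At time zero all particles are active, and their numbers at different sites are i.i.d.\ with mean $\mu$, or more generally form a translation invariant ergodic sequence with mean $\mu$. We write ${\rm ARW}(\mu,\lambda)$ for this process.

There is a critical density $\mu_c(\lambda)$, below which every site eventually comes to rest and above which activity continues forever \cite{RS12,RSZ19}. Rolla and Sidoravicius \cite{RS12} asked whether $\mu_c(\lambda)<1$ for some $\lambda$, and whether $\mu_c(\lambda)\to0$ as $\lambda\to0$. Basu, Ganguly and Hoffman \cite[Theorem 1]{BGH18} answered both questions affirmatively. We give a simple proof of their theorem, with an explicit threshold.

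\begin{theorem}\label{main}
Let $\mu>0$ and put $\lambda_\mu=\mu^2/(2e)$. For every $0<\lambda<\lambda_\mu$, almost surely ${\rm ARW}(\mu,\lambda)$ on $\Z$ stays active.
\end{theorem}

In terms of the critical density, this reads as follows.

\begin{corollary}\label{cor}
We have $\mu_c(\lambda)\le\sqrt{2e\lambda}$ for all $\lambda>0$. In particular, $\mu_c(\lambda)\to0$ as $\lambda\to0$.
\end{corollary}

\begin{rem}
We use only two earlier results on ARW: the Abelian property, and the zero-one law that expresses fixation through the odometer. Both are from \cite{RS12} and are stated in \S~\ref{s:abelian}. They hold for all $\mu$ and $\lambda$, and neither says which phase occurs.
\end{rem}

\subsection{Background}\label{s:background}
We refer to \cite{Rol20} for a survey, and discuss here only the earlier proofs of non-fixation at low density.

The proof in \cite{BGH18} cuts the line into blocks and passes to a labeled process in which different blocks interact only through the particles they exchange. It then combines an estimate for a single block with a sum over the possible values of a coarse-grained odometer. This scheme was streamlined in \cite[Section 5]{Rol20}. Asselah, Rolla and Schapira \cite{ARS22} sharpened the single-block estimate by a drift argument and showed that $\mu_c(\lambda)$ has order $\sqrt\lambda$. Thus Corollary \ref{cor} is their upper bound with an explicit constant, and our Lemma \ref{key} is a version of their exponential moment estimate.

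The shortest earlier proof we know is due to Hu \cite{Hu22}. It bounds the expected number of solutions of the site-by-site mass balance equations, applies a Chernoff bound to the sleep instructions met by each solution, and sums over the solutions. It reaches the infinite system through the results of \cite{RT18,RSZ19}, and gives $\mu_c(\lambda)=O(1/\log(1/\lambda))$. Forien and Gaudilli\`ere \cite{FG24} work on a torus and sum instead over the set $A$ on which the particles finally sleep. For fixed $A$ they forbid sleep outside $A$, order the sites of $A$, and compare with a birth and death chain in which the sleeping particles fill an initial segment of $A$. Both arguments work in every dimension, whereas ours is specific to the line. Hoffman, Johnson and Junge \cite{HJJ24} also derive non-fixation for small $\lambda$ from their representation of odometers by layer percolation.

Our toppling order is closest to that of \cite{FG24}, and we owe to that paper the idea of keeping the sleeping particles in an initial segment. Toppling from the left is itself a familiar device; see for instance the totally asymmetric case in \cite{CRS14}. What is new here, to our knowledge, is the potential \eqref{e:phi}. It allows us to follow the true dynamics one step at a time, with no blocks, no modified process, and no sum over odometers or over sets $A$.

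\section{Formal definitions and setup}\label{s:setup}

A configuration is a map $\eta:\Z\to\{0,\mathfrak s,1,2,\dots\}$. The value $\mathfrak s$ stands for one sleeping particle, and an integer value for that many active particles. A site is \emph{unstable} if it holds an active particle, and \emph{stable} otherwise. The initial configuration has no sleeping particles, and its law $\nu$ is translation invariant and ergodic with mean $\mu\in(0,\infty)$. For the construction of the continuous time process described in \S~\ref{s:intro}, see \cite{RS12,Rol20}.

\begin{definition}
The process \textbf{locally fixates} if the state of each site changes only finitely many times. If not, it \textbf{stays active}.
\end{definition}

Throughout the paper,
\begin{equation}\label{e:theta}
\theta=\sqrt{2e\lambda},\qquad C=\sum_{j\ge0}e^{-\theta j}=\frac1{1-e^{-\theta}}.
\end{equation}
The hypothesis of Theorem \ref{main} is that $\theta<\mu$.

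\subsection{Key ideas and outline of the proof}
We show that when an interval of length $n$ is stabilized, it is unlikely to keep many more than $\theta n$ particles. It starts with about $\mu n$, so a number of order $n$ must leave through its endpoints. This is incompatible with fixation.

To bound the number that stay, we always topple the leftmost unstable site $X$. We give each site $x<X$ the weight $e^{s(x)-\theta x}$, where $s(x)$ counts the sleeping particles up to $x$, and follow the total weight. A left jump deletes the last weight. A right jump adds at most one weight, which is smaller by a factor $e^{-\theta}$. Measured in units of the last weight, and for small $\theta$, the jumps therefore produce a drift of order $-\theta$. A particle falls asleep with probability of order $\lambda$, and this adds at most a geometric series, whose sum has order $1/\theta$. The jumps prevail as soon as $\theta^2$ exceeds a constant multiple of $\lambda$.

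\subsection{Organization of the paper}
In \S~\ref{s:abelian} we recall the Abelian property, state the key Lemma \ref{key}, and deduce Theorem \ref{main} from it. The toppling order is described in \S~\ref{s:left}, and Lemma \ref{key} is proved in \S~\ref{s:key}. Some questions are collected in \S~\ref{s:questions}.

\section{Finite volume dynamics and Abelian property}\label{s:abelian}

We use the Diaconis--Fulton representation, as set up in \cite[Section 3]{RS12}. Each site carries an infinite stack of instructions. The instructions are independent of each other and of the initial configuration $\eta$, and they equal
\begin{equation}\label{e:law}
\textsf{left},\quad \textsf{right},\quad \textsf{sleep}
\qquad\text{with probabilities}\qquad
\frac{1/2}{1+\lambda},\quad\frac{1/2}{1+\lambda},\quad\frac{\lambda}{1+\lambda}.
\end{equation}
We write $\P$ for the joint law of $\eta$ and the stacks, and $\P_\eta$, $\E_\eta$ when $\eta$ is fixed.

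To \emph{topple} an unstable site is to carry out its first unused instruction. A \textsf{left} or \textsf{right} instruction moves one particle to the corresponding neighbour, waking any particle asleep there. A \textsf{sleep} instruction puts the particle to sleep if it is alone, and otherwise has no effect. To \emph{stabilize} a finite interval $V$ is to topple unstable sites of $V$ until there are none, discarding the particles that leave $V$. We recall in \S~\ref{s:left} why this can almost surely be done in finitely many steps.

\begin{lemma}[Abelian property and monotonicity, {\cite[Lemmas 2 and 3]{RS12}}]\label{abelian}
Fix $\eta$ and the stacks. All sequences of topplings that stabilize $V$ end in the same configuration and topple each site $x$ the same number of times, denoted $u_V(x)$. If $V\subset V'$, then $u_V\le u_{V'}$.
\end{lemma}

The \emph{odometer} is $u(x)=\sup_V u_V(x)\in[0,\infty]$, where the supremum is over all finite intervals. By translation invariance, the law of $u(x)$ does not depend on $x$.

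\begin{lemma}[Zero-one law, {\cite[Lemma 4]{RS12}}]\label{zeroone}
If $\nu$ is translation invariant and ergodic with finite mean, then the probability that the process locally fixates equals $\P(u(0)<\infty)$, and is either $0$ or $1$.
\end{lemma}

\subsection{Proof of Theorem \ref{main}}\label{s:thm}
Let $V_n=\{1,\dots,n\}$. Let $N_n$ be the number of particles in $V_n$ initially, and $S_n$ the number that remain after $V_n$ is stabilized. The theorem rests on the following estimate, whose proof we postpone.

\begin{lemma}\label{key}
For every $\lambda>0$, every $n\ge1$ and every configuration $\eta$ without sleeping particles,
\[
\E_\eta\, e^{S_n}\le C\,(N_n+1)\,e^{\theta n}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\theta<\mu$, we can write $\mu=\theta+3\e$ with $\e>0$. Averaging Lemma \ref{key} over $\eta$ and using Markov's inequality gives
\[
\P\big(S_n\ge(\theta+\e)n\big)\le C(\mu n+1)e^{-\e n}\longrightarrow0.
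\]
By the ergodic theorem $N_n/n\to\mu$ almost surely, so $\P(N_n-S_n\ge\e n)\to1$.

A particle can leave $V_n$ only when site $1$ or site $n$ is toppled. Hence $N_n-S_n\le u(1)+u(n)$. As $u(1)$ and $u(n)$ both have the law of $u(0)$,
\[
2\,\P\big(u(0)\ge\e n/2\big)\ \ge\ \P\big(u(1)+u(n)\ge\e n\big)\longrightarrow1.
\]
Therefore $\P(u(0)=\infty)\ge1/2$, and by Lemma \ref{zeroone} the process stays active almost surely.
\end{proof}

This way of passing from an interval to the line is standard; compare the proof of $\mu_c\le1$ in \cite{RS12}.

\section{Leftmost toppling dynamics}\label{s:left}

Fix $n$ and a configuration $\eta$ without sleeping particles. By Lemma \ref{abelian}, we may compute $S_n$ using any order of topplings. From now on, time $t=0,1,2,\dots$ counts topplings, and only particles in $V_n$ are considered.

\medskip
\textbf{Toppling rule:} Let $X_t$ be the leftmost unstable site of $V_n$ at time $t$, with $X_t=n+1$ if there is none. If $X_t\le n$, topple $X_t$. At the first time $T$ when $X_T=n+1$, stop and keep the configuration fixed.
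\medskip

Let $\cF_t$ be the $\sigma$-field generated by the instructions used up to time $t$. The site $X_t$ is determined by $\cF_t$, and its next instruction has not yet been examined. So on $\{t<T\}$, given $\cF_t$, that instruction has the law \eqref{e:law}.

Whenever $t<T$, with conditional probability at least $(2+2\lambda)^{-n}$ the next $X_t$ instructions are all \textsf{left}, and they carry a particle out of $V_n$. At most $N_n$ particles can leave, so $T<\infty$ almost surely.

The reason for choosing this rule is the next observation.

\begin{lemma}\label{order}
At every time $t$, all sleeping particles lie strictly to the left of $X_t$.
\end{lemma}

\begin{proof}
At time $0$ no particle is asleep. Suppose the claim holds at a time $t<T$, and write $X=X_t$. If the instruction is \textsf{left} and $X\ge2$, then $X_{t+1}=X-1$, and any particle asleep at $X-1$ is woken. If it is \textsf{left} and $X=1$, then no particle is asleep before or after the step. For the other two instructions $X_{t+1}\ge X$. A new sleeping particle can appear only at $X$, and in that case $X_{t+1}>X$.
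\end{proof}

\section{Proof of Lemma \ref{key}}\label{s:key}

Let $s_t(x)$ be the number of particles asleep in $\{1,\dots,x\}$ at time $t$, with $s_t(0)=0$. Let $K_t$ be the number of particles still in $V_n$. Define
\begin{equation}\label{e:phi}
\Phi_t=\sum_{x=0}^{X_t-1}e^{\,s_t(x)-\theta x},\qquad M_t=\Phi_t+CK_t.
\end{equation}
By \eqref{e:theta}, $\Phi_t\le C$ whenever no particle is asleep. The term $CK_t$ serves only to pay for exits on the left.

\begin{lemma}\label{super}
Under $\P_\eta$, the process $(M_t)$ is a nonnegative supermartingale.
\end{lemma}

\begin{proof}
The process takes finitely many values, all nonnegative, and is constant after time $T$. Suppose $t<T$. Write $X=X_t$, let $k$ be the number of sleeping particles at time $t$, and put $w=e^{k-\theta X}$. By Lemma \ref{order}, $s_t(x)=k$ for all $x\ge X-1$. In particular, the last term of $\Phi_t$ is $e^\theta w$. Since $K_t$ never increases, we can bound $\Delta=M_{t+1}-M_t$ for each instruction as follows.

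\begin{enumerate}
\item \textsf{left}: $\Delta\le-e^\theta w$.

If $X\ge2$, then $X_{t+1}=X-1$, so the last term of $\Phi_t$ is deleted and the others are unchanged. If $X=1$, then $\Phi_t=1=e^\theta w$. After the step no particle is asleep, so $\Phi_{t+1}\le C$, and $K_{t+1}=K_t-1$. Thus $\Delta\le(C-e^\theta w)-C$.

\item \textsf{right}: $\Delta\le w$.

No particle falls asleep or is woken, and $X_{t+1}\in\{X,X+1\}$. At most one term is added to the sum, namely the term $x=X$, which equals $w$.

\item \textsf{sleep}: $\Delta\le Cew$.

If $X$ holds two or more particles, nothing changes. Otherwise the terms with $x<X$ are unchanged, and each new term has $x\ge X$ and $s_{t+1}(x)=k+1$. The new terms add up to at most $\sum_{x\ge X}e^{k+1-\theta x}=Cew$.
\end{enumerate}

Averaging with the probabilities \eqref{e:law}, and using $C(1-e^{-\theta})=1$ and $2e\lambda=\theta^2$, we get
\[
(1+\lambda)\,\E_\eta[\Delta\mid\cF_t]
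\ \le\ w\Big(\frac{1-e^\theta}{2}+Ce\lambda\Big)
\ =\ \frac{Cw}{2}\Big(\theta^2-(e^\theta-2+e^{-\theta})\Big)\ \le\ 0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Initially no particle is asleep, so $M_0\le C(N_n+1)$. At time $T$ we have $X_T=n+1$ and $s_T(n)=S_n$, so the term $x=n$ of \eqref{e:phi} gives $M_T\ge e^{S_n-\theta n}$. By Lemma \ref{super} and Fatou's lemma,
\[
\E_\eta\,e^{S_n-\theta n}\le\E_\eta M_T\le M_0\le C(N_n+1).\qedhere
\]
\end{proof}

\section{Concluding Remarks and Open Questions}\label{s:questions}

\begin{enumerate}
\item \textbf{The constant.} For any $z>1$, the same proof works with $z^{s_t(x)}$ in place of $e^{s_t(x)}$ and with $\theta=\sqrt{2z\lambda}$. It gives $\mu_c\le\theta/\log z$, and the best choice $z=e^2$ yields $\mu_c(\lambda)\le e\sqrt{\lambda/2}$. Kaufman and Meisel \cite{KM25} proved that $\mu_c$ is at least the probability that a lone particle falls asleep at its starting point, which on $\Z$ equals $\sqrt{\lambda/(2+\lambda)}$. As $\lambda\to0$, all limit points of $\mu_c(\lambda)/\sqrt{\lambda/2}$ therefore lie in $[1,e]$. What is the exact asymptotic behaviour?

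\item \textbf{Large sleep rates.} It is known that $\mu_c(\lambda)<1$ for every finite $\lambda$ \cite{HRR23,AFG24}, but our bound says nothing when $\lambda$ is large. The potential $\Phi$ ignores the active particles to the right of $X_t$. Can a potential that takes them into account give an equally short proof for all $\lambda$?

\item \textbf{ARW on $\Z^2$.} Lemma \ref{order} holds because a particle on the line cannot pass a sleeping particle without waking it. Is there a substitute for \eqref{e:phi} in the plane?
\end{enumerate}

\end{document}
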